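# A short proof of the Gröchenig–Toft lifting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig and Toft proved that a time-frequency localization operator whose symbol is a radial subexponential weight $m$ is an isomorphism from $M^{p,q}_\mu$ onto $M^{p,q}_{\mu/m}$. We derive this from an identity for two idempotents and one commutator estimate. The proof uses no pseudodifferential calculus, Hermite expansions or frame theory, and it quotes no spectral invariance theorem. It does not need radial symmetry, and it allows more windows than the original theorem.

## 1. Introduction

A *weight* is a positive, measurable, locally bounded function on $\mathbb R^{2d}$. A weight $v$ is *submultiplicative* if it is even and $v(z+z')\le v(z)v(z')$. This implies $v\ge1$. A submultiplicative weight is a *GRS weight* if it satisfies the Gelfand–Raikov–Shilov condition
$$\lim_{n\to\infty}v(nz)^{1/n}=1\qquad\text{for all }z.$$
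A weight $m$ is *$v$-moderate* if $m(z+z')\le v(z)m(z')$, and *moderate* if this holds for some submultiplicative $v$. We call $m$ *radial* if it depends only on the moduli $|(x_j,\xi_j)|$, $1\le j\le d$.

For $z=(x,\xi)$, put
$$\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x),\qquad V_gf(z)=\langle f,\pi(z)g\rangle,\qquad h(t)=2^{d/4}e^{-\pi t\cdot t}.$$
The space $L^{p,q}_\mu$ has the norm $\big\|\,\|\mu F\|_{L^p(dx)}\big\|_{L^q(d\xi)}$. The modulation space $M^{p,q}_\mu$ consists of the Gelfand–Shilov distributions $f$ with $\|V_hf\|_{L^{p,q}_\mu}<\infty$. The localization operator with window $g$ and symbol $m$ is
$$A^g_mf=\int_{\mathbb R^{2d}}m(z)\,V_gf(z)\,\pi(z)g\,dz .$$

**Theorem 1.** *Let $v,w$ be GRS weights, let $m$ be $v$-moderate, let $\mu$ be $w$-moderate, and let $0\ne g\in M^1_{vw}$. Then $A^g_m$ is an isomorphism from $M^{p,q}_\mu$ onto $M^{p,q}_{\mu/m}$ for all $1\le p,q\le\infty$.*

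The main theorem of Gröchenig and Toft [GT2, Theorem 4.3] is the case in which $m$ is radial and $g$ lies in the smaller space $M^1_{v^2w}$.

One hypothesis needs comment. The printed statement in [GT2] mentions the GRS condition only for $v$. Its proof applies spectral invariance with the weight $vw$, so it also uses the condition for $w$. This is unavoidable: Proposition 3 below shows that the statement is false otherwise.

### Previous proofs

- Gröchenig and Toft [GT1] treated polynomially moderate weights. They used the Bony–Chemin calculus and the spectral invariance of Sjöstrand's class [G2].
- In [GT2] they treated radial GRS-moderate symbols. They replaced the Bony–Chemin theorem by isomorphisms built from Hermite expansions and inequalities for weighted gamma functions. The proof then uses a symbol calculus for products of localization operators, together with [G2].
- Abdeljawad, Coriasco and Toft [ACT] removed radial symmetry for GRS-moderate weights, by developing a Gevrey version of the Bony–Chemin calculus. They also covered $p,q<1$, which we do not consider. Toft, Pfeuffer and Teofanov [TPT] extended this to more general function spaces.
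- Balazs and Gröchenig [BG] proved a lifting theorem for discrete frame multipliers. They avoid pseudodifferential operators by conjugating Gram matrices with the weight. Their proof rests on the theory of localized frames and takes the inverse-closedness of a matrix algebra as an input.

### What is new

The main contribution is the proof. The removal of radial symmetry is already in [ACT].

As in [BG], we work on the transform side and conjugate by a weight. Let $Q$ be the reproducing projection conjugated by $\sqrt m$. We observe that $-A^g_m$ is equivalent to a restriction of the single operator
$$S=I-Q-Q^*,$$
which is self-adjoint and satisfies $S^2\ge I$ for purely algebraic reasons. The identity behind this is classical [Ka, Ch. I, §4.6], and its use here resembles the Kerzman–Stein trick [KS].

It remains to pass from $L^2$ to $L^{p,q}_\nu$. This is a Wiener-type lemma of a known kind [Ba, Ku, Sj], and we prove it in full in Section 3. We follow Sjöstrand's idea of commuting with a slowly varying cutoff ([Sj], see also [SS]), but take the cutoff to be $e^{-\delta|z|}$. With this choice the GRS condition enters only through the integrability of $e^{-\delta|z|}$ against the weight, and no Banach algebra theory is needed.

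Sections 2–4 contain the whole proof of Theorem 1. Section 5 is a supplement on exponential weights.

## 2. Preliminaries

**Weights.** Let $\omega$ be submultiplicative and let $\nu$ be $\omega$-moderate. Then $\nu(z)/\nu(z')\le\omega(z-z')$, and $1/\nu$ is also $\omega$-moderate. Minkowski's inequality gives
$$\|H*X\|_{L^{p,q}_\nu}\le\|H\|_{L^1_\omega}\|X\|_{L^{p,q}_\nu}. \tag{1}$$
If $\omega$ is a GRS weight, then
$$e^{-\delta|\cdot|}\in L^1_\omega\qquad\text{for every }\delta>0. \tag{2}$$
Indeed, $\omega(ne_i)\le C_\varepsilon e^{\varepsilon|n|}$ for $n\in\mathbb Z$ and each coordinate vector $e_i$. Submultiplicativity and local boundedness then give $\omega(z)=O(e^{\varepsilon|z|})$ for every $\varepsilon>0$.

Let $W_\omega$ be the set of measurable $H\ge0$ such that
$$\sum_{j\in\mathbb Z^{2d}}\omega(j)H_j<\infty,\qquad H_j=\sup_{j+[0,1)^{2d}}H .$$
Then $W_\omega\subset L^1_\omega\cap L^2$.

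**Kernels.** An integral operator $L$ is *dominated by $H$* if its kernel satisfies $|L(z,z')|\le H(z-z')$. By (1), operators dominated by functions in $L^1_\omega$ are bounded on $L^2$ and on $L^{p,q}_\nu$. By Fubini's theorem, their products are obtained on each of these spaces by composing kernels. Hence an algebraic identity between such operators that holds on $L^2$ holds for the kernels almost everywhere, and so holds on $L^{p,q}_\nu$. This includes the cases $p=\infty$ and $q=\infty$.

**Modulation spaces.** We use two textbook facts; see [G1, §§11.3–11.4 and Proposition 12.1.11] and [FG]. Let $\sigma$ be submultiplicative and let $g\in M^1_\sigma$ with $\|g\|_2=1$. Write $V=V_g$ and $V^*F=\int F(z)\pi(z)g\,dz$.

**(A)** For every $\sigma$-moderate $\rho$, the maps $V:M^{p,q}_\rho\to L^{p,q}_\rho$ and $V^*:L^{p,q}_\rho\to M^{p,q}_\rho$ are bounded, and $V^*V=I$.

**(B)** The operator $P=VV^*$ has the Hermitian kernel $\langle\pi(z')g,\pi(z)g\rangle$. It is dominated by $|V_gg|$, and $|V_gg|\in W_\sigma$.

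By (A), $P^2=P$, and $V$ is an isomorphism from $M^{p,q}_\rho$ onto $PL^{p,q}_\rho$. We identify functions with multiplication operators, so that $A^g_m=V^*mV$.

## 3. From $L^2$ to weighted spaces

**Lemma 2.** *Let $\omega$ be a GRS weight and let $L$ be dominated by $H\in W_\omega$. If $S=I-L$ is invertible on $L^2(\mathbb R^{2d})$, then $S$ is invertible on $L^{p,q}_\nu$ for all $\omega$-moderate $\nu$ and all $1\le p,q\le\infty$.*

*Proof.* Choose $c>0$ with $c\|X\|_2\le\|SX\|_2$ for all $X\in L^2$. Put
$$\phi(z)=e^{-\delta|z|},\qquad k=(1-\phi)H .$$
By dominated convergence we can fix $\delta>0$ so small that $\|k\|_1\le\|k\|_{L^1_\omega}\le c/4$. Write $\phi_u=\phi(\cdot-u)$, and measure the size of $X\in L^2$ near $u$ by the bounded function
$$NX(u)=\|\phi_uX\|_2 .$$

*Step 1: the commutator estimate.* The smaller of $\phi_u(z)$ and $\phi_u(z')$ is at least $\phi(z-z')$ times the larger. Hence
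$$|\phi_u(z)-\phi_u(z')|\le\big(1-\phi(z-z')\big)\big(\phi_u(z)+\phi_u(z')\big),$$
and therefore
$$|S(\phi_uX)-\phi_uSX|\le\phi_u\cdot(k*|X|)+k*|\phi_uX| .$$
Take $L^2$ norms, using Minkowski's inequality and $\|\phi_uX(\cdot-y)\|_2=NX(u-y)$. This gives
$$c\,NX(u)\le\|S(\phi_uX)\|_2\le N(SX)(u)+(k*NX)(u)+\|k\|_1NX(u).$$
Absorb the last term on the left and put $\kappa=2k/c$. Then
$$NX\le\tfrac2c\,N(SX)+\kappa*NX,\qquad\|\kappa\|_{L^1_\omega}\le\tfrac12 .$$
Iterate this inequality. The remainder $\kappa^{*n}*NX$ is at most $2^{-n}\|X\|_2$, so
$$NX\le\lambda*N(SX),\qquad\lambda=\tfrac2c\sum_{n\ge0}\kappa^{*n}. \tag{3}$$
Here $\kappa^{*0}$ is the Dirac mass, and $\lambda$ is a positive measure with $\int\omega\,d\lambda<\infty$.

*Step 2: the kernel of the inverse.* On $L^2$ we have
$$S^{-1}=I+L+R,\qquad R=LS^{-1}L .$$
The functions $\ell_{z'}=L(\cdot,z')$ and $r_z=\overline{L(z,\cdot)}$ are bounded in $L^2$. We have $LX(z)=\langle X,r_z\rangle$ for $X\in L^2$, and $LY=\int Y(z')\ell_{z'}\,dz'$ for $Y\in C_c$. Thus $R$ has the kernel
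$$R(z,z')=\langle S^{-1}\ell_{z'},r_z\rangle=\|\phi\|_2^{-2}\int\langle\phi_uS^{-1}\ell_{z'},\,\phi_ur_z\rangle\,du .$$
Now $N\ell_{z'}(u)\le NH(u-z')$ and $Nr_z(u)\le NH(z-u)$. The Cauchy–Schwarz inequality and (3), applied to $X=S^{-1}\ell_{z'}$, give
$$|R(z,z')|\le\|\phi\|_2^{-2}\,(NH*\lambda*NH)(z-z').$$
Splitting $H$ over unit cubes gives $NH\le C\sum_jH_j\,\phi(\cdot-j)$, so $NH\in L^1_\omega$ by (2). Hence $R$ is dominated by a function in $L^1_\omega$.

By the remark on kernels in Section 2, $I+L+R$ is bounded on $L^{p,q}_\nu$ and is a two-sided inverse of $S$ there. ∎

## 4. Proof of Theorem 1

Normalize $\|g\|_2=1$, and use (A) and (B) with $\sigma=vw$. Put
$$\theta=\sqrt m,\qquad\omega=w\sqrt v,\qquad E=L^{p,q}_{\mu/\theta}.$$
Then $\omega$ is a GRS weight and $\mu/\theta$ is $\omega$-moderate. The operators
$$Q=\theta P\theta^{-1},\qquad Q^*=\theta^{-1}P\theta$$
are dominated by $\sqrt v\,|V_gg|\in W_\omega$. They are bounded idempotents on $E$ and on $L^2$, and on $L^2$ they are adjoint to each other.

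By (A), the maps
$$\theta V:M^{p,q}_\mu\to QE,\qquad\theta^{-1}V:M^{p,q}_{\mu/m}\to Q^*E$$
are isomorphisms. They satisfy
$$(\theta^{-1}V)A^g_m=\theta^{-1}P\theta^2V=Q^*(\theta V).$$
So we must show that $Q^*$ maps $QE$ isomorphically onto $Q^*E$.

Let $S=I-Q-Q^*$. Since $Q$ and $Q^*$ are idempotent, multiplying out gives
$$S^2=I+(Q-Q^*)^*(Q-Q^*),\qquad SQ=-Q^*Q=Q^*S .$$
By the first identity, $S^2\ge I$ on $L^2$, so $S$ is invertible on $L^2$. By Lemma 2, $S$ is invertible on $E$. By the second identity, $S$ agrees with $-Q^*$ on $QE$, and
$$S(QE)=Q^*SE=Q^*E .$$
Thus $Q^*:QE\to Q^*E$ is an isomorphism. ∎

The proof also gives a formula for the inverse when $\|g\|_2=1$:
$$(A^g_m)^{-1}=V^*\theta^{-1}(Q+Q^*-I)^{-1}\theta^{-1}V .$$

## 5. Supplement: exponential weights

The introduction of [GT2] gives an informal version of the main theorem, Theorem 1.1, whose wording allows exponentially moderate radial $m$ and all moderate $\mu$. We show that some restriction on $\mu$ is necessary, even for the Gaussian window. We then show that exponential radial symbols are covered by Lemma 2. Throughout, $V=V_h$ and $J_m=A^h_m$.

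### The GRS condition on $w$ cannot be dropped

**Proposition 3.** *Let $d=1$, $a>0$ and $\mu(x,\xi)=e^{a\xi}$. There is $s>0$ such that, for $m(z)=e^{-s\cos(2a|z|)}$, the operator $J_m$ is not bounded below on $M^2_\mu=M^2_{\mu/m}$.*

Here $m$ is radial and is moderate for the constant GRS weight $v=e^{2s}$. The weight $\mu$ is moderate for $w=e^{a|\xi|}$, and $h\in M^1_{v^2w}$.

*Proof.* The integral
$$\int_{\mathbb R}e^{-s\cos2ax}\,e^{-2\pi x^2}\cos(2ax)\,dx$$
is continuous in $s$, is positive at $s=0$, and tends to $-\infty$ as $s\to\infty$. Choose $s>0$ for which it vanishes.

Suppose that $\|J_mf\|\ge c\|f\|$ on $M^2_\mu$ for some $c>0$. Translations of $f$ are isometries of this space. So the same bound holds for the symbols $m(x+n\pi/a,\xi)$. As $n\to\infty$, these converge boundedly and pointwise to $m_\infty(x,\xi)=e^{-s\cos2ax}$. By dominated convergence and (A), the bound also holds for $J_{m_\infty}$.

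Since $m_\infty$ does not depend on $\xi$, the operator $J_{m_\infty}$ is multiplication by
$$b(t)=\sqrt2\int e^{-s\cos2ax}\,e^{-2\pi(t-x)^2}\,dx .$$
The function $b$ is entire and bounded on horizontal strips. By the choice of $s$, it vanishes at $t_0=-ia/(2\pi)$.

If $f$ is entire with Gaussian decay on horizontal strips, Plancherel's theorem gives
$$\|f\|_{M^2_\mu}=C_a\|e^{a\xi}\hat f\|_2=C_a\|f(\cdot+t_0)\|_{L^2(\mathbb R)} .$$
For $f_n(t)=e^{-n(t-t_0)^2}$ we obtain $\|bf_n\|_{M^2_\mu}/\|f_n\|_{M^2_\mu}\to|b(t_0)|=0$, a contradiction. ∎

### Radial symbols of exponential growth

**Proposition 4.** *Let $m$ and $\rho$ be arbitrary radial moderate weights. Let $\mu=\rho\nu$, where $\nu$ is moderate for a GRS weight. Then $J_m$ is an isomorphism from $M^{p,q}_\mu$ onto $M^{p,q}_{\mu/m}$ for all $1\le p,q\le\infty$.*

The case $\rho=\nu=1$, $p=q=2$ is [GT2, Theorem 1.2].

*Proof.* Let $h_\alpha$ be the Hermite functions. The Taylor expansion of the Bargmann transform [G1, §3.4] reads
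$$Vf(x,\xi)=e^{-\pi ix\cdot\xi}e^{-\pi|z|^2/2}\sum_\alpha\langle f,h_\alpha\rangle\Big(\frac{\pi^{|\alpha|}}{\alpha!}\Big)^{1/2}(x-i\xi)^\alpha .$$
As in [Da, GT2], integration in polar coordinates shows that the $h_\alpha$ form an orthogonal basis of $M^2_\rho$, and that
$$J_mh_\alpha=\tau_\alpha(m)h_\alpha,\qquad\tau_\alpha(m)=\int m\,|Vh_\alpha|^2\,dz .$$
Since $\int|Vh_\alpha|^2=1$, the Cauchy–Schwarz inequality gives $\tau_\alpha(m)\tau_\alpha(1/m)\ge1$. So the bounded diagonal operator $D=J_{1/m}J_m$ is invertible on $M^2_\rho$.

Consider
$$S=\rho\,(I-P+VDV^*)\,\rho^{-1},\qquad\text{where }VDV^*=P(m^{-1}Pm)P .$$
By (A), $S$ acting on $L^{p,q}_\nu$ is similar to the direct sum of the identity on $\ker P$ and of $D$ acting on $M^{p,q}_{\rho\nu}$. The case $\nu=1$, $p=q=2$ shows that $S$ is invertible on $L^2$.

Now $P$ is dominated by a Gaussian, and submultiplicative weights grow at most exponentially. So $I-S$ is dominated by a function that decays faster than every exponential. By Lemma 2, $S$ is invertible on $L^{p,q}_\nu$, and hence $J_{1/m}J_m$ is invertible on $M^{p,q}_\mu$.

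Replacing $(m,\rho)$ by $(1/m,\rho/m)$ shows that $J_mJ_{1/m}$ is invertible on $M^{p,q}_{\mu/m}$. Thus $J_m$ has a bounded left inverse and a bounded right inverse. ∎
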